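\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\title[Sharp estimates for the distances between solutions]
{Sharp estimates for the distances between solutions to Kolmogorov equations with discontinuous diffusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the weighted variation distance between probability solutions to two stationary Kolmogorov equations by the difference of their coefficients. Hypotheses are imposed on the first equation only. The difference of the diffusion matrices is measured in $L^r$ with any $r>1$ if the first matrix is in VMO, and in $L\log L$ if it has Dini mean oscillation. In the plane it may be merely measurable, provided that $r>(K+1)/2$, where $K$ bounds the ratio of its eigenvalues. All three ranges are optimal. In dimension $d\ge3$ uniform ellipticity alone yields no estimate for any finite~$r$.
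\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\sigma$ be probability measures on $\R^d$ satisfying the stationary Kolmogorov equations
$$
\partial_{x_i}\partial_{x_j}(a^{ij}_\mu\mu)-\partial_{x_i}(b^i_\mu\mu)=0,\qquad
\partial_{x_i}\partial_{x_j}(a^{ij}_\sigma\sigma)-\partial_{x_i}(b^i_\sigma\sigma)=0 .
$$
Put $\jb{x}=(1+|x|^2)^{1/2}$ and $\|\mu-\sigma\|_k=\int\jb{x}^k\,d|\mu-\sigma|$. The bounds for the distance between $\mu$ and $\sigma$ found in \cite{BKS14}, \cite{BRS18}, and \cite{FM} require Sobolev regularity of the diffusion matrices $A_\mu$ and $A_\sigma$. Bogachev and Shaposhnikov \cite[Theorem 3.4]{BS} removed this requirement. They assume that both matrices are uniformly elliptic and have Dini mean oscillation, and that both drifts are dissipative and grow at most like $|x|^\beta$. For $r>1$ and $k\ge1$ they prove that
\begin{equation}\label{old}
\|\mu-\sigma\|_k\le C\|A_\mu-A_\sigma\|_{L^r(\sigma)}+C\int\jb{x}^{k+\beta}|b_\mu-b_\sigma|\,d\sigma .
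\end{equation}
This is the closest earlier result known to us. It raises three questions. Can one take $r=1$? Is any hypothesis on the second equation needed? Is any regularity needed at all?

We prove (Theorem \ref{main}) that
\begin{equation}\label{new}
\|\mu-\sigma\|_k\le C\bigl\|\jb{x}^{k+2\beta}(A_\mu-A_\sigma)\bigr\|_{L^\Phi(\sigma)}+C\int\jb{x}^{k+\beta}|b_\mu-b_\sigma|\,d\sigma
\end{equation}
with \emph{no assumptions on the second equation}. The coefficients $A_\sigma$ and $b_\sigma$ may be degenerate, unbounded and discontinuous, and $\sigma$ may be singular. The Orlicz space $L^\Phi$ is

(i) $L^r$ with any $r>1$, if $A_\mu$ belongs to VMO (for example, is uniformly continuous);

(ii) $L\log L$, if $A_\mu$ has Dini mean oscillation;

(iii) $L^r$ with any $r>(K+1)/2$, if $d=2$ and $A_\mu$ is merely measurable, with ratio of eigenvalues at most $K$.

\noindent If $A_\sigma\ge 0$ is bounded and $b_\sigma$ is dissipative, then in cases (i) and (iii) the weight $\jb{x}^{k+2\beta}$ can be dropped, so that \eqref{old} itself holds.

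In Section 4 we show that these ranges are exact for $d\ge2$. In (ii) no weaker Orlicz norm suffices; in particular, $r=1$ is impossible. The $L\log L$ bound fails for some uniformly continuous $A_\mu$. In (iii) the estimate fails for $r\le(K+1)/2$. Finally, for $d\ge3$ there are smooth matrices with fixed ellipticity constants whose difference tends to zero in every $L^r(\sigma)$, $r<\infty$, while the solutions stay apart. We do not study the optimality of the polynomial weights.

As in \cite{BRS18} and \cite{BS}, the starting point is the Poisson equation $L_{A_\mu,b_\mu}u=\psi-c$. In our setting $D^2u$ cannot be integrated against $\sigma$. We therefore truncate $u$, in the spirit of \cite{CZ} and \cite{AF}, and control the error by a non-concentration inequality for $\sigma$ (Lemma \ref{nc}). For $A_\sigma=A_\mu$ this inequality is a form of the known higher integrability of solutions, see \cite[\S1.5]{BKRS} and, in the plane, \cite{AIM06}. Related non-concentration results for measures under differential constraints are in \cite{DR} and \cite{FT}. Our proof uses the iteration of Rubio de Francia \cite{RdF}.

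Three of the four examples are built from laminates. The planar one follows the staircase scheme of \cite{AFS}; for recent constructions for nondivergence equations see \cite{CTW} and \cite{LST}. The instability for $d\ge3$ is akin to the nonuniqueness discovered by Nadirashvili \cite{N} (see also \cite{Saf}), but our example is independent of it.

\section{Notation and terminology}

We write $B(z,s)$ for open balls, $B_s=B(0,s)$, $|E|$ for Lebesgue measure, $|X|$ for the Hilbert--Schmidt norm of a matrix, and $r'=r/(r-1)$. The uncentered maximal function of $|f|$ over open balls is $\mathbf{M}f$. We fix a smooth radially nonincreasing probability density $\phi$ supported in $B_1$ and use it for all mollifications. For a Young function $\Phi$,
$$
\|f\|_{L^\Phi(\sigma)}=\inf\Bigl\{\delta>0:\int\Phi(|f|/\delta)\,d\sigma\le1\Bigr\}.
$$

For a Borel field $A$ of symmetric matrices and a Borel vector field $b$ let $L_{A,b}u=\tr(AD^2u)+b\cdot\nabla u$. A probability measure $\sigma$ is a \emph{probability solution} to $L_{A,b}^*\sigma=0$ if $A,b\in L^1_{loc}(\sigma)$ and $\int L_{A,b}\varphi\,d\sigma=0$ for all $\varphi\in C_0^\infty(\R^d)$.

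The pair $(A,b)$ satisfies \emph{Condition} (E) if there are $\beta\ge1$ and $\lambda,\beta_1,\beta_2,\beta_3>0$ such that for all $x$
$$
\lambda I\le A(x)\le\lambda^{-1}I,\qquad b(x)\cdot x\le\beta_1-\beta_2|x|^2,\qquad |b(x)|\le\beta_3(1+|x|)^\beta .
$$
This is Condition (H) of \cite{BS} without its regularity requirement. It implies that for every $n>0$ there are $C_0,c_0>0$ with
\begin{equation}\label{lyap}
L_{A,b}\jb{x}^n\le C_0-c_0\jb{x}^n .
\end{equation}
Let $\omega(t)$ be the supremum, over balls $B$ of radius $t$, of $|B|^{-1}\int_B|A-A_B|\,dx$, where $A_B$ is the mean of $A$ over $B$. The three cases to be considered are:

(i) $\omega(t)\to0$ as $t\to0$, and $\Phi(s)=s^r$ with $1<r<\infty$;

(ii) $\int_0^1t^{-1}\omega(t)\,dt<\infty$, and $\Phi(s)=s\ln(1+s)$;

(iii) $d=2$, the ratio of the eigenvalues of $A(x)$ is at most $K$ for all $x$, where $K>1$, and $\Phi(s)=s^r$ with $(K+1)/2<r<\infty$.

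\noindent In case (ii) the matrix has a uniformly continuous version and $\omega(t)\to0$. Each hypothesis is preserved, uniformly, under mollification and under the rescalings $A(z+\ell x)$, $0<\ell\le1$.

We fix exponents $p,q,p_1$ as follows. In cases (i) and (ii) let $p=q=d+1$, with $p_1>r'p$ in (i) and $p_1=d+2$ in (ii). In case (iii) we have $r'<(K+1)/(K-1)$, so we can take
$$
\frac{2K}{K+1}<p<2<q<p_1<\frac{2K}{K-1},\qquad r'p<p_1 .
$$
In Section 3 the constants depend only on $d$, $k$, these exponents, $r$, the numbers in (E), and $K$ or a majorant of $\omega$.

We use the following known results.

(F1) Let $\mathcal S$ be the Beurling transform and $|\nu|\le\varkappa<1$. For $1+\varkappa<s<1+1/\varkappa$ the operator $I-\nu\mathcal S$ is invertible on $L^s(\mathbb C)$, and the norm of the inverse is at most $C(\varkappa,s)$; see \cite{AIS}, \cite[Chapter 14]{AIM}. We take $\varkappa=(K-1)/(K+1)$, so that the range is $2K/(K+1)<s<2K/(K-1)$. If $B$ is a positive definite $2\times2$ matrix with ratio of eigenvalues at most $K$, then for real $w$
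\begin{equation}\label{belt}
\Bigl|\frac{\tr(BD^2w)}{2\tr B}-w_{z\bar z}\Bigr|\le\varkappa|w_{zz}| .
\end{equation}

(F2) In all three cases, if $|b|\le1$ on $B_2$ and $u\in W^{2,p_1}(B_2)$, then
$$
\|u\|_{W^{2,p_1}(B_1)}\le C\bigl(\|L_{A,b}u\|_{L^{p_1}(B_2)}+\|u\|_{L^{p_1}(B_2)}\bigr).
$$
For (i) and (ii) see \cite{CFL}, \cite{Kr}. In case (iii), (F1) and \eqref{belt} give $\|D^2u\|_{p_1}\le C\|\tr(AD^2u)\|_{p_1}$ for compactly supported $u$, and one localizes as in \cite[Theorem 9.11]{GT}.

(F3) Let $\mathcal P(X)=\inf\{\tr(BX):\lambda I\le B\le\lambda^{-1}I\}$ and $p>d$. For $g\in C_0^\infty(B_6)$ the problem $\mathcal P(D^2w)=g$ in $B_6$, $w=0$ on $\partial B_6$, has a solution with $\|w\|_{W^{2,p}(B_5)}\le C\|g\|_{p}$; see \cite[Chapters 3, 7, 9]{CC}.

(F4) Put $\|f\|_{z,s}^2=|B(z,s)|^{-1}\int_{B(z,s)}|f|^2dx$. In case (ii) there is a bounded nondecreasing function $\varpi$ with $\varpi(0+)=0$ and the following property. If $s\le1$, $v\in W^{2,2}(B(z,s))$, and $\tr(AD^2v)$ is constant, then
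$$
|D^2v(x)-D^2v(y)|\le\varpi(|x-y|/s)\,\|D^2v\|_{z,s},\qquad x,y\in B(z,s/16).
$$
This is the rescaled form of \cite[Theorem 1.6]{DK} and of the estimate that concludes its proof.

\section{Main results}

Throughout this section $(A,b)$ satisfies (E), one of the cases (i)--(iii) holds, $L=L_{A,b}$, and $k>0$. Let $\ell(z)=\theta_0\jb{z}^{-\beta}$, where $\theta_0\le1/6$ is so small that $\ell(z)|b|\le1$ on $B(z,3\ell(z))$. We begin with the Poisson equation.

\begin{theorem}\label{poisson}
Let $\psi\in C_0^\infty(\R^d)$ and $|\psi|\le\jb{x}^k$. There are a number $c$ and a function $u\in W^{2,p_1}_{loc}(\R^d)$ such that $Lu=\psi-c$ a.e., $|c|\le C$, and
\begin{equation}\label{scaled}
\|u(z+\ell(z)\,\cdot\,)\|_{W^{2,p_1}(B_1)}\le C\jb{z}^k,\qquad z\in\R^d .
\end{equation}
In particular, $u\in C^1$, $|u|\le C\jb{x}^k$, and $|\nabla u|\le C\jb{x}^{k+\beta}$.
\end{theorem}

\begin{proof}
Let $A_n\to A$ a.e.\ be mollifications of $A$, and put $L_n=L_{A_n,b}$ and $V=\jb{x}^k$. We solve the Dirichlet problems for $L_nu-u/n=\psi$ on expanding balls with zero boundary values \cite[Theorem 9.15]{GT}. By the maximum principle and \eqref{lyap}, in the limit we obtain a bounded solution $u_n$ on $\R^d$ with $|u_n|\le c_0^{-1}(V+nC_0)$. Hence $|L_nu_n|\le C_1V$ and $|u_n(0)|\le Cn$.

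Choose $R$ such that $L_nV\le-c_0V/2$ outside $B_R$, and put $C_2=2C_1/c_0$. The functions $\pm u_n-C_2V$ are subsolutions outside $B_R$ and tend to $-\infty$ at infinity. Therefore
\begin{equation}\label{outer}
\inf_{B_R}u_n-C_2V\le u_n\le\sup_{B_R}u_n+C_2V\quad\text{on }\R^d,
\end{equation}
and $\osc_{B_{2R}}u_n\le\osc_{B_R}u_n+C$. The weak Harnack inequality \cite[Theorem 9.22]{GT} gives $\osc_{B_R}u_n\le\theta\osc_{B_{2R}}u_n+C$ with $\theta<1$ independent of $n$. So $\osc_{B_R}u_n\le C$, and by \eqref{outer} the function $v_n=u_n-u_n(0)$ satisfies $|v_n|\le CV$.

Now (F2), after rescaling, gives \eqref{scaled} for $v_n$. Along a subsequence, $v_n\to u$ weakly in $W^{2,p_1}_{loc}$ and $u_n(0)/n\to-c$. It remains to pass to the limit in $L_nv_n=\psi+u_n(0)/n+v_n/n$.
\end{proof}

For case (ii) we need exponential integrability of the Hessian. It is related by duality to the weak type $(1,1)$ estimates of \cite{DK} and \cite{DEK}. We prove it directly, under the Dini mean oscillation condition alone.

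\begin{lemma}\label{exp}
In case {\rm(ii)}, let $u\in W^{2,2}(\R^d)$, $\|D^2u\|_2\le1$, and $|\tr(AD^2u)|\le1$. Then $\int_{B_1}e^{c|D^2u|}dx\le C$ with some constant $c>0$.
\end{lemma}

\begin{proof}
We use the uniformly continuous version of $A$. If $s_0$ is small and $s\le s_0$, the problem $\tr(AD^2w)=f$ in $B(z,s)$, $w=0$ on the boundary, has a solution with $\|D^2w\|_{z,s}\le C\|f\|_{z,s}$.

Fix $z_0$. For a symmetric matrix $X$ let $P_X=\frac12Xx\cdot x+w$, where $w$ solves this problem in $B(z_0,s_0)$ with $f=\tr((A(z_0)-A)X)$. Then $\tr(AD^2P_X)$ is constant and $\|D^2P_X-X\|_{z_0,s_0}\le o(1)|X|$ as $s_0\to0$. Define linear maps $\Gamma(x)$ by $\Gamma(x)X=D^2P_X(x)$. By (F4),
$$
\|\Gamma(x)-\Gamma(y)\|\le2\varpi(|x-y|/s_0)\quad\text{on }B(z_0,s_0/16).
$$
These two bounds allow us to fix $s_0$ so that $\|\Gamma-{\rm Id}\|\le1/2$ on $B_*=B(z_0,s_0/32)$.

Put $Z=\Gamma^{-1}D^2u$. For $B(z,s)\subset B_*$ let $e(z,s)=\min_X\|Z-X\|_{z,s}$, and let $X$ be the minimizer. Let $w$ solve the Dirichlet problem in $B(z,s)$ with $f=\tr(AD^2u)$, and put $v=u-w-P_X$. Then $\tr(AD^2v)$ is constant,
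$$
Z-X=\Gamma^{-1}D^2v+\Gamma^{-1}D^2w,\qquad\|D^2w\|_{z,s}\le C,\qquad\|D^2v\|_{z,s}\le C(e(z,s)+1).
$$
By (F4) and the continuity of $\Gamma$, for $\theta<1/16$ the oscillation of $\Gamma^{-1}D^2v$ on $B(z,\theta s)$ is at most $C\varpi(2\theta)(e(z,s)+1)$. Hence, for a small fixed $\theta$,
$$
e(z,\theta s)\le\tfrac12e(z,s)+C .
$$
Iterating from $s=s_0/64$, we find that $e(z,s)\le C$ whenever $|z-z_0|<s_0/64$ and $s\le s_0/64$. By the John--Nirenberg inequality, $Z$ is exponentially integrable on a ball of fixed radius about $z_0$, with uniform constants. Since $|D^2u|\le2|Z|$, a covering of $B_1$ completes the proof.
\end{proof}

The next lemma is a second order Lipschitz truncation. It is performed by averaging, so that it almost preserves concave inequalities for the Hessian.

\begin{lemma}\label{trunc}
There is $c_d\ge1$ with the following property. Let $w\in W^{2,s}(\R^d)$, $1<s<\infty$, have compact support. Let $\fm=\mathbf M(D^2w)$, $M>0$, $U=\{\fm>M\}$, and $0<\kappa\le1/c_d$. Then there is a continuous function $\rho$, positive on $U$, with $0\le\rho\le\kappa\dist(\cdot,\R^d\setminus U)$, such that for
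$$
Sf(y)=\int f(y+\rho(y)z)\phi(z)\,dz,\qquad v=Sw,
$$
we have $v\in W^{2,\infty}(\R^d)$, $v=w$ outside $U$, and almost everywhere
\begin{equation}\label{tr1}
|\nabla v|\le2S|\nabla w|,\qquad|D^2v-S(D^2w)|\le c_d\kappa\,S|D^2w|,
\end{equation}
\begin{equation}\label{tr2}
|D^2v|\le2S|D^2w|\le C_\kappa\min(\fm,M).
\end{equation}
\end{lemma}

\begin{proof}
The set $U$ is open and bounded. Let $\rho$ be $\kappa$ times the regularized distance to $\R^d\setminus U$ \cite[Chapter VI, \S2]{St}, normalized so that $c\kappa\dist\le\rho\le\kappa\dist$. In $U$ we have $|\nabla\rho|\le C\kappa$ and $\rho|D^2\rho|\le C\kappa^2$. So $\rho$ and $\rho\nabla\rho$, extended by zero, are Lipschitz on $\R^d$. For small $\kappa$ the maps $y\mapsto y+\rho(y)z$, $|z|\le1$, are uniformly bi-Lipschitz. Thus $S$ is bounded on $L^s$, and it suffices to prove \eqref{tr1} for smooth compactly supported $w$, with $\rho$ fixed.

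Write $z\phi(z)=-\nabla\phi_1(z)$, where $\phi_1$ is supported in $B_1$. Since $\phi$ is radially nonincreasing, $0\le\phi_1\le\phi$. We have $\nabla v=S(\nabla w)+J\nabla\rho$, where
$$
J(y)=\int z\cdot\nabla w(y+\rho z)\phi(z)\,dz=\rho\int\Delta w(y+\rho z)\phi_1(z)\,dz .
$$
This gives the first inequality in \eqref{tr1} and shows that $\nabla v$ is Lipschitz. Outside $U$ we have $D^2v=D^2w$ a.e. In $U$,
$$
D^2v=\int(I+z\otimes\nabla\rho)^{T}D^2w(y+\rho z)(I+z\otimes\nabla\rho)\phi(z)\,dz+JD^2\rho ,
$$
which gives the second inequality.

For $y\in U$ the quantity $S|D^2w|(y)$ is at most $C$ times the mean of $|D^2w|$ over $B(y,\rho(y))$. This mean is at most $\fm(y)$. It is also at most $C_\kappa M$, because the ball $B(y,2\dist(y,\R^d\setminus U))$ contains a point where $\fm\le M$. Outside $U$ we have $|D^2w|\le\fm\le M$ a.e. This proves \eqref{tr2}.
\end{proof}

The following two lemmas are local. In them $|b|\le1$ on $B_3$, and $\sigma$ is a finite nonnegative measure on $B_3$. We are given a symmetric matrix field $F\in L^1(\sigma)$ and a vector field $h\in L^1(\sigma)$ such that
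\begin{equation}\label{loc}
\int\bigl(L\varphi+\tr(FD^2\varphi)+h\cdot\nabla\varphi\bigr)\,d\sigma=0,\qquad\varphi\in C_0^\infty(B_3).
\end{equation}

\begin{lemma}\label{nc}
There are constants $\varepsilon,C>0$ such that for every Borel set $E\subset B_2$
$$
\sigma(E)\le C\bigl(|E|^{1/p}\sigma(B_3)+|E|^{1/q}H+T\bigr),\qquad
H=\int|h|\,d\sigma,\quad T=\int_{\{|F|>\varepsilon\}}|F|\,d\sigma .
$$
\end{lemma}

\begin{proof}
Let $\mathcal P$ be as in (F3); in case (iii) we restrict the infimum to matrices with ratio of eigenvalues at most $K$. The function $\mathcal P$ is concave, positively homogeneous and Lipschitz, and $\tr(A(x)X)\ge\mathcal P(X)$ for all $x$. We may assume that $E$ is open.

\emph{Step 1. For every nonnegative $g\in L^p(B_4)$ there is $w[g]$, supported in $\overline{B}_5$, such that $\mathcal P(D^2w[g])\ge g$ a.e.\ in $B_4$ and $\|w[g]\|_{W^{2,p}}\le C\|g\|_p$.}

By concavity the inequality survives weak limits, so we may take $g\in C_0^\infty(B_4)$. In cases (i) and (ii) we multiply the solution from (F3) by a cutoff function.

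In case (iii), $\mathcal S$ is an isometry of $L^2$, so the equation $f=g+\varkappa|\mathcal Sf|$ has a real solution $f\in L^2$. Write $\varkappa|\mathcal Sf|=\nu\mathcal Sf$ with $|\nu|\le\varkappa$. By (F1), applied to $t\nu$ for complex $|t|\le1$, the spectral radius of $\nu\mathcal S$ in $L^p$ is less than $1$. So the series $f=\sum_j(\nu\mathcal S)^jg$ converges in $L^p$ as well, and $\|f\|_p\le C\|g\|_p$ by (F1). Take a real function $w$ with $w_{z\bar z}=f$, $w_{zz}=\mathcal Sf$. By \eqref{belt}, $\mathcal P(D^2w)\ge4\lambda g$. It remains to subtract an affine function, divide by $4\lambda$, and cut off.

\emph{Step 2.} Put $g_0=I_E$ and $g_{j+1}=\eta I_{B_4}\mathbf M(D^2w[g_j])$, where $\eta\le1$ is so small that $\|g_{j+1}\|_p\le\|g_j\|_p/2$. Let $w=\sum_jw[g_j]$ and $\fm=\mathbf M(D^2w)$. Since $\mathcal P$ is superadditive and $\mathbf M$ is subadditive,
$$
\mathcal P(D^2w)\ge I_E+\eta\fm\ \text{ a.e.\ in }B_4,\qquad
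\|w\|_\infty+\|w\|_{W^{2,p}}+\|\fm\|_p\le C|E|^{1/p}.
$$
Here the bound on $\|w\|_\infty$ uses $p>d/2$.

Apply Lemma \ref{trunc} with $M=1$. The set $U$ lies in a fixed ball, so $\rho\le1$ for small $\kappa$. Jensen's inequality and \eqref{tr1} show that for a small fixed $\kappa$
\begin{equation}\label{margin}
\mathcal P(D^2v)\ge SI_E+\tfrac\eta2S\fm,\qquad|D^2v|\le2S\fm\qquad\text{a.e.\ in }B_3 .
\end{equation}
For $y\in U$ we have $B(y,\rho(y))\subset U$, whence $S\fm(y)\ge1$. Outside $U$ we have $SI_E=I_E$. Thus
\begin{equation}\label{fill}
SI_E+\tfrac\eta8S\fm\ge\tfrac\eta8I_E .
\end{equation}
By \eqref{tr2}, $|D^2v|\le C\min(\fm,1)$. Since $q\ge p$, $q>d$, and $v$ is supported in a fixed ball, it follows that $\|v\|_{C^1}\le C\|D^2v\|_q\le C|E|^{1/q}$.

\emph{Step 3.} Let $\zeta\in C_0^\infty(B_3)$, $0\le\zeta\le1$, $\zeta=1$ on $B_2$, and $\xi=\zeta^{d+1}v$. For every $s>0$,
$$
|\nabla w(y)|\le C\int\frac{|D^2w(x)|}{|x-y|^{d-1}}\,dx\le Cs\,\fm(y)+Cs^{1-d}|E|^{1/p}.
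$$
Hence $|\nabla v|\le Cs\,S\fm+Cs^{1-d}|E|^{1/p}$. Taking $s=\theta\zeta(y)$, where $0<\theta<1$, we obtain
$$
|D^2\xi-\zeta^{d+1}D^2v|+|\nabla\xi|\le C\bigl(\zeta^d|\nabla v|+|v|\bigr)\le C\theta\zeta^{d+1}S\fm+C_\theta|E|^{1/p}.
$$
Let $\varepsilon=\eta/16$ and fix a small $\theta$. By \eqref{margin} and \eqref{fill}, almost everywhere
\begin{equation}\label{test}
\mathcal P(D^2\xi)-\varepsilon|D^2\xi|-|\nabla\xi|\ge\tfrac\eta8I_E-C|E|^{1/p}.
\end{equation}
Moreover, $|D^2\xi|\le C$ and $|\nabla\xi|\le C|E|^{1/q}$.

The left side of \eqref{test} is concave in $(\nabla\xi,D^2\xi)$. So the mollifications $\xi_j$ satisfy \eqref{test} \emph{everywhere}, with $I_E$ replaced by its mollification $\chi_j$. Substituting $\xi_j$ in \eqref{loc}, we get
$$
\tfrac\eta8\int\chi_j\,d\sigma\le C|E|^{1/p}\sigma(B_3)+CT+C|E|^{1/q}H .
$$
Since $E$ is open, $\chi_j\to1$ on $E$, and Fatou's lemma finishes the proof.
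\end{proof}

\begin{lemma}\label{local}
Let $u$ be supported in $B_1$ and $\|u\|_{W^{2,p_1}}\le1$. Let $g$ be a Borel function vanishing outside $B_1$ such that $|g|\le1$ and $g=Lu$ a.e. Then for all $\delta>0$
$$
\Bigl|\int g\,d\sigma\Bigr|\le CJ,\qquad J=\delta\int\bigl(1+\Phi(|F|/\delta)\bigr)\,d\sigma+H .
$$
\end{lemma}

\begin{proof}
Note that $|\nabla u|\le C$. Let $\fm=\mathbf M(D^2u)$, $E_t=\{\fm>t\}\cap B_2$, and $\tau(t)=|E_t|$.

In cases (i) and (iii) we have $\tau(t)\le C(1+t)^{-p_1}$, and we put $G(t)=t^{r'-1}$. In case (ii), Lemma \ref{exp} and the inequality $\tau(t)\le Ct^{-1}\int_{\{|D^2u|>t/2\}}|D^2u|\,dx$ give $\tau(t)\le Ce^{-ct}$, and we put $G(t)=e^{ct/(2p)}-1$. In all cases $sG^{-1}(s)\le C\Phi(s)$. By the choice of the exponents, the function $\gamma=G\tau^{1/p}+\tau^{1/q}$ satisfies
\begin{equation}\label{gam}
\int_0^\infty\gamma(t)\,dt+\sup_{t>0}t\gamma(t)\le C .
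\end{equation}

Define $M$ by $\delta G(M)=\varepsilon$, with $\varepsilon$ from Lemma \ref{nc}. There is a constant $M_0\ge1$ such that $\fm\le M_0$ outside $B_{3/2}$. If $M\le M_0$, then $\delta$ is bounded from below and the claim is trivial. Let $M>M_0$, and let $v$ be the truncation of $u$ at the level $M$, with $\kappa=1/c_d$. It vanishes outside $B_{3/2}$, and almost everywhere
$$
|\nabla v|\le C,\qquad|D^2v|\le C\min(\fm,M),\qquad Lv=g\ \text{ outside }E_M .
$$
Let $Z\subset B_2$ be a Borel set of Lebesgue measure zero such that on $B_2\setminus Z$ these relations hold and the Hessians of the mollifications $v_j$ converge to $D^2v$. Lemma \ref{nc} gives $\sigma(Z)\le CT$, whence $\int_Z(1+|F|)\,d\sigma\le CT$. We substitute $v_j$ in \eqref{loc}, use dominated convergence on $B_2\setminus Z$, and use the bound $|D^2v_j|\le CM$ on $Z$. This yields
\begin{equation}\label{four}
\Bigl|\int g\,d\sigma\Bigr|\le C\Bigl(MT+M\sigma(E_M)+\int_{B_2}|F|\min(\fm,M)\,d\sigma+H\Bigr).
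\end{equation}

If $|F|>\varepsilon$, then $G^{-1}(|F|/\delta)>M$. Therefore
$$
MT\le\int|F|G^{-1}(|F|/\delta)\,d\sigma\le CJ .
$$
For $t\le M$ we have $\delta G(t)\le\varepsilon$, and Lemma \ref{nc} gives
\begin{equation}\label{level}
\delta G(t)\sigma(E_t)\le C\gamma(t)J+CT .
\end{equation}
With $t=M$, this and \eqref{gam} show that $M\sigma(E_M)\le CJ$. Finally,
$$
\int_{B_2}|F|\min(\fm,M)\,d\sigma=\int_0^M\!\!\int_{E_t}|F|\,d\sigma\,dt
\le\int_0^M\delta G(t)\sigma(E_t)\,dt+\int_0^M\!\!\int_{\{|F|>\delta G(t)\}}|F|\,d\sigma\,dt .
$$
The first term is at most $CJ$ by \eqref{level} and \eqref{gam}. The second is at most $\int|F|G^{-1}(|F|/\delta)\,d\sigma\le CJ$. So every term in \eqref{four} is bounded by $CJ$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(A_\mu,b_\mu)$ satisfy Condition {\rm(E)}, let $A_\mu$ and $\Phi$ be as in one of the cases {\rm(i)--(iii)}, and let $k>0$. Then the equation $L^*_{A_\mu,b_\mu}\mu=0$ has exactly one probability solution. For arbitrary Borel coefficients $A_\sigma$, $b_\sigma$ and every probability solution to $L^*_{A_\sigma,b_\sigma}\sigma=0$ we have
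$$
\|\mu-\sigma\|_k\le C\bigl\|\jb{x}^{k+2\beta}(A_\mu-A_\sigma)\bigr\|_{L^\Phi(\sigma)}+C\int\jb{x}^{k+\beta}|b_\mu-b_\sigma|\,d\sigma ,
$$
where $C$ does not depend on $A_\sigma$, $b_\sigma$, or $\sigma$.
\end{theorem}

\begin{proof}
Write $(A,b)=(A_\mu,b_\mu)$, $F=A_\sigma-A$, $h=b_\sigma-b$, and $W=\jb{x}^{k+2\beta}$. We may assume that the right side is finite.

\emph{Moments.} Let $V=\jb{x}^n$ with $n>0$. Let $\eta$ be a smooth concave function with $\eta(t)=t$ for $t\le1$ that is constant for $t\ge2$. Up to an additive constant, $\varphi=N\eta(V/N)$ is a test function. It satisfies
$$
L\varphi\le\eta'(V/N)(C_0-c_0V),\qquad|\nabla\varphi|\le C\jb{x}^{n-1},\qquad|D^2\varphi|\le C\jb{x}^{n-2}.
$$
Letting $N\to\infty$, we obtain
\begin{equation}\label{mom}
c_0\int\jb{x}^n\,d\sigma\le C_0+C\int\bigl(\jb{x}^{n-2}|F|+\jb{x}^{n-1}|h|\bigr)\,d\sigma .
\end{equation}
In particular, $\jb{x}^{k+\beta}\in L^1(\sigma)$.

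\emph{Existence.} For the mollified matrices $A_n$ and the drift $b$, probability solutions exist by \cite[\S2.4]{BKRS}. By \eqref{mom} and the rescaled Lemma \ref{nc}, both with $F=0$ and $h=0$, they are tight and have locally uniformly integrable densities. A weak limit point in $L^1$ is a probability solution for $(A,b)$.

\emph{The estimate.} Let $\psi,u,c$ be as in Theorem \ref{poisson}. The values $\ell(x)$ and $\ell(y)$ are comparable when $|x-y|\le1$. So there is a locally finite partition of unity $\zeta_j\in C_0^\infty(B(z_j,\ell_j))$, $\ell_j=\ell(z_j)$, such that $\ell_j|\nabla\zeta_j|+\ell_j^2|D^2\zeta_j|\le C$ and the balls $O_j=B(z_j,3\ell_j)$ have bounded overlap. Let $\chi\in C_0^\infty(\R^d)$ equal $1$ on $B_1$. For $N\ge1$ put $\chi_N(x)=\chi(x/N)$, $\xi_j=\zeta_j\chi_N$, and
$$
g_j=\xi_j(\psi-c)+2A\nabla\xi_j\cdot\nabla u+uL\xi_j .
$$
Then $g_j=L(\xi_ju)$ a.e., and $|g_j|\le C\jb{z_j}^k\ell_j^{-2}$ everywhere.

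After the change of variables $x=z_j+\ell_jy$, the measure $\sigma$ satisfies \eqref{loc} with the coefficients $A,\ell_jb,F,\ell_jh$. By \eqref{scaled}, Lemma \ref{local} applies to $\xi_ju/(C\jb{z_j}^k)$. We use it with $\delta\jb{z_j}^{-k}\ell_j^2$ in place of $\delta$. Since $\Phi(2s)\le C\Phi(s)$, we get
$$
\Bigl|\int g_j\,d\sigma\Bigr|\le C\delta\int_{O_j}\bigl(1+\Phi(W|F|/\delta)\bigr)\,d\sigma+C\int_{O_j}\jb{x}^{k+\beta}|h|\,d\sigma .
$$
Only finitely many $g_j$ are nonzero, and
$$
\sum_jg_j=\chi_N(\psi-c)+2A\nabla\chi_N\cdot\nabla u+uL\chi_N .
$$
The last two terms vanish on $B_N$ and are bounded by $C\jb{x}^{k+\beta}\in L^1(\sigma)$. We sum over $j$, let $N\to\infty$, and let $\delta$ decrease to $\|WF\|_{L^\Phi(\sigma)}$. This gives
$$
\Bigl|\int\psi\,d\sigma-c\Bigr|\le C\|WF\|_{L^\Phi(\sigma)}+C\int\jb{x}^{k+\beta}|h|\,d\sigma .
$$
Applied with $F=0$ and $h=0$, this inequality shows that $\int\psi\,d\mu=c$ for every probability solution $\mu$ of the first equation. Hence $\mu$ is unique. Taking the supremum over $\psi$ completes the proof.
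\end{proof}

\begin{corollary}\label{cor}
In cases {\rm(i)} and {\rm(iii)}, suppose in addition that $0\le A_\sigma\le\lambda^{-1}I$ and $b_\sigma(x)\cdot x\le\beta_1-\beta_2|x|^2$. Then \eqref{old} holds for every $k>0$.
\end{corollary}

\begin{proof}
These assumptions suffice for \eqref{lyap} and for the proof of \eqref{mom}, with $(A_\sigma,b_\sigma)$ in place of $(A,b)$ and $F=0$, $h=0$. So each moment of $\sigma$ is bounded by a constant. Apply Theorem \ref{main} with an admissible exponent smaller than $r$, and then H\"older's inequality.
\end{proof}

\section{Sharpness}

Let $d\ge2$. Fix a smooth function $\Theta$ equal to $0$ on $B_1$ and to $|x|^2$ outside $B_2$. In this section $b_\mu=b_\sigma=-\nabla\Theta$, and both matrices equal $I$ outside $B_1$, so the weights play no role. Put
$$
Q_\Phi=\frac{\|\mu-\sigma\|_0}{\|A_\mu-A_\sigma\|_{L^\Phi(\sigma)}},
$$
and write $Q_r$ when $\Phi(s)=s^r$. We say that a matrix field is of class $K$ if it is positive definite, has trace $d$, and the ratio of its extreme eigenvalues is at most $K$. Such a field is elliptic with $\lambda=1/K$.

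\begin{theorem}\label{sharp}
{\rm(a)} Let $\Phi$ be a Young function with $\liminf_{s\to\infty}\Phi(s)/(s\ln s)=0$, and let $A_\mu=I$. Then $Q_\Phi$ is unbounded on a family of smooth $A_\sigma$ of class $2$ with a common Lipschitz constant.

{\rm(b)} If $K>1$ and $1\le r\le(K+1)/2$, then $Q_r$ is unbounded on pairs of smooth matrices of class $K$.

{\rm(c)} Let $\Phi$ be a Young function with $\Phi(s)=O(s^r)$ as $s\to\infty$ for every $r>1$. There is a uniformly continuous $A_\mu$ of class $2$ for which $Q_\Phi$ is unbounded on uniformly continuous $A_\sigma$ of class $2$.

{\rm(d)} If $d\ge3$, there is a sequence of pairs of smooth matrices of class $26$ along which $\|\mu-\sigma\|_0\ge c>0$ and $\|A_\mu-A_\sigma\|_{L^r(\sigma)}\to0$ for every $r<\infty$.
\end{theorem}

We call a locally integrable field $\mathsf M$ of positive definite matrices \emph{admissible} if $\mathsf M=I$ outside a compact subset of $B_1$ and $\partial_{x_i}\partial_{x_j}\mathsf M^{ij}=0$. Put $\overline{\mathsf M}=d^{-1}\tr\mathsf M$. Testing with $|x|^2$ gives $\int(\overline{\mathsf M}-1)\,dx=0$. Let $\varrho_0$ be the probability density proportional to $e^{-\Theta}$. It is constant on $B_1$, so $\overline{\mathsf M}\varrho_0\,dx$ is a probability solution for the matrix $A=\mathsf M/\overline{\mathsf M}$. All our examples come from pairs $\mathsf M_\mu,\mathsf M_\sigma$ of admissible fields.

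We identify diagonal matrices with vectors $m\in\R^d$, and write $\bar m$ for the mean of the coordinates and $\one=(1,\dots,1)$. An \emph{$i$-splitting} of a pair $(m,n)$ is its representation as a finite convex combination of pairs with the same coordinates $m_i$ and $n_i$. A \emph{laminate} is a probability measure obtained from a Dirac mass by finitely many splittings of atoms.

\begin{lemma}\label{lam}
Let $\nu_0$ be a laminate of pairs $(m,w)$ with barycenter $(\one,w_0)$, where some coordinate of $w_0$ is zero and $\bar w_0\ne0$. Let $s>0$. Suppose that for every atom $m_i>0$ and $s|w_i|\le m_i/2$ for all $i$, and that for each of the vectors $m$, $m\pm sw$ the ratio of the extreme coordinates is less than $K$. Put
$$
I_r=\int\dist(w,\R m)^r|m|^{1-r}\,d\nu_0 .
$$
Then there is a sequence of pairs of smooth admissible fields, with $A_\mu,A_\sigma$ of class $K$, along which
$$
\lim\|\mu-\sigma\|_0\ge cs|\bar w_0|,\qquad\lim\|A_\mu-A_\sigma\|_{L^r(\sigma)}\le CsI_r^{1/r}.
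$$
The positive constants $c$ and $C$ depend only on $d$, $r$, and $\Theta$.
\end{lemma}

\begin{proof}
Let $\nu$ be the average of the two images of $\nu_0$ under the maps $(m,w)\mapsto(m,m\pm sw)$. Since $w_0$ has a zero coordinate, $\nu$ is a laminate with barycenter $(\one,\one)$.

We realize its splittings one at a time, starting from $\mathsf M_\mu=\mathsf M_\sigma=I$. Suppose that the pair of fields equals $P$ on an open set $O\subset B_1$, and consider an $i$-splitting of $P$. Take a $1$-periodic step function that runs through the pairs of the splitting in the prescribed proportions, and mollify it slightly. The result has mean $P$, so it can be written as $P+(\Psi_j''(t))_{j\le d}$ with smooth periodic $\R^2$-valued functions $\Psi_j$ and $\Psi_i=0$. Let $\chi\in C_0^\infty(O)$, $0\le\chi\le1$, equal $1$ on most of $O$. Put $\varphi_j=N^{-2}\chi(x)\Psi_j(Nx_i)$, and add to the pair of fields
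$$
\sum_{j\ne i}\bigl(\partial_{x_i}^2\varphi_j\,e_j\otimes e_j-\partial_{x_j}^2\varphi_j\,e_i\otimes e_i\bigr).
$$
This term has zero double divergence. It equals $\chi(x)(\Psi_j''(Nx_i))_{j\le d}+O(1/N)$, with no error in the interior of $\{\chi=1\}$. For large $N$ the new pair therefore takes the values of the splitting on open sets of nearly the prescribed measure.

In this way we obtain smooth admissible pairs whose distributions on $B_1$ converge to $\nu$. Their values lie in arbitrarily small neighborhoods of the convex hull of the atoms of $\nu$. The conditions on the ratios define an open convex cone, so the matrices are of class $K$. With $c=\varrho_0(0)|B_1|$ we have
$$
\|\mu-\sigma\|_0\to c\int|\bar m-\bar n|\,d\nu\ge cs|\bar w_0|,\qquad
\|A_\mu-A_\sigma\|^r_{L^r(\sigma)}\to c\int\Bigl|\frac m{\bar m}-\frac n{\bar n}\Bigr|^r\bar n\,d\nu .
$$
It remains to note that for $n=m\pm sw$
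$$
\Bigl|\frac m{\bar m}-\frac n{\bar n}\Bigr|=\frac{s|\bar mw-\bar wm|}{\bar m\bar n}\le\frac{Cs\dist(w,\R m)}{|m|},\qquad\bar n\le C|m| .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Let $\mathcal N$ be the fundamental solution of the Laplacian, and let $\chi\in C_0^\infty(B_1)$ equal $1$ on $B_{1/2}$. Put $\phi_t=t^{-d}\phi(\cdot/t)$, $\Psi=t^{d+1}\chi\,(\mathcal N*\phi_t)$, and
$$
\mathsf M_\mu=I,\qquad\mathsf M_\sigma=(1-\partial_{x_1}\partial_{x_2}\Psi)I+\tfrac12\Delta\Psi\,(e_1\otimes e_2+e_2\otimes e_1).
$$
We have $|D^2\Psi|\le Ct$ and $|D^3\Psi|\le C$. So for small $t$ the field $\mathsf M_\sigma$ is admissible, and $A_\sigma$ is of class $2$ and uniformly Lipschitz. Since $\mathcal N*\phi_t=\mathcal N$ outside $B_t$,
$$
\|\mu-\sigma\|_0\ge ct^{d+1}|\ln t|,\qquad|A_\sigma-I|\le CtI_{B_t}+Ct^{d+1}.
$$
Fix $\theta>0$ and put $\delta=\theta t^{d+1}|\ln t|$ and $s_t=Ct/\delta$. Then $t^d\le C_\theta/(s_t\ln s_t)$, whence
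$$
\int\Phi(|A_\sigma-I|/\delta)\,d\sigma\le C_\theta\frac{\Phi(s_t)}{s_t\ln s_t}+\Phi\Bigl(\frac C{\theta|\ln t|}\Bigr).
$$
The right side is less than $1$ for suitable small $t$, and then $Q_\Phi\ge c/\theta$.

(b) It suffices to take $r=(K+1)/2$. We write only two coordinates; if $d>2$, the others repeat the second one. Fix $N>1$ and $K_1\in(1,K)$, and put
$$
a=\frac{K_1}{K_1-1},\qquad\gamma=2a-1,\qquad z(\tau)=e^{\gamma\tau}\Bigl(1-\frac\tau N\Bigr),\qquad f(\tau)=\frac{e^{\gamma\tau}}{aN}.
$$
Then $z-z'/a=-z/K_1+f$. For a large integer $J$ let $h=N/J$, $t_j=e^{jh}$, $z_j=z(jh)$, $f_j=f(jh)$, and
$$
P_j=\bigl((t_j,t_j),(z_j,-z_j)\bigr),\qquad P_j'=\bigl((t_{j+1},t_j),(z_{j+1},-z_j)\bigr).
$$
For $0\le j<J$ define $R_j$ and $R_j'$ by
$$
P_j=(1-ah)P_j'+ahR_j,\qquad P_j'=(1-ah)P_{j+1}+ahR_j' .
$$
These are a $2$-splitting and a $1$-splitting. They produce a laminate with barycenter $P_0$. Its atoms are $P_J$, at which $w=0$, and $R_j,R_j'$, whose weights are at most $ah\,t_j^{-2a}$. As $J\to\infty$, uniformly in $j$,
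\begin{align*}
R_j&=\bigl((t_j/K_1,\,t_j),\,(-z_j/K_1+f_j,\,-z_j)\bigr)+O(h),\\
R_j'&=\bigl((t_j,\,t_j/K_1),\,(z_j,\,z_j/K_1-f_j)\bigr)+O(h).
\end{align*}
At these atoms $\dist(w,\R m)\le Cf_j+O(h)$. Hence
$$
\limsup_{J\to\infty}I_r\le CN^{-r}\int_0^Ne^{(r(\gamma-1)-\gamma)\tau}\,d\tau .
$$
As $K_1\to K$, we have $r(\gamma-1)-\gamma\to0$. So we can choose $K_1$, and then $J$, such that $I_r\le CN^{1-r}$ and the ratio of the coordinates of $m$ is less than $K$ at every atom.

Now replace $w$ by $m+w$. This preserves the splittings and $I_r$, and makes $w_0=(2,0)$. Lemma \ref{lam} with a small $s$ gives $Q_r\ge cN^{1-1/r}$, and $N$ is arbitrary.

(c) Take disjoint balls $O_j\subset B_{1/2}$ shrinking to a point. Let $K_j=1+1/j$ and $r_j=(K_j+1)/2$. On probability spaces $\|\cdot\|_{L^\Phi}\le C_j\|\cdot\|_{L^{r_j}}$. Rescaling a pair of admissible fields from $B_1$ to $O_j$ multiplies $Q_{r_j}$ by a fixed positive factor. So by (b) there are smooth admissible pairs $\mathsf M^j_\mu,\mathsf M^j_\sigma$, equal to $I$ outside $O_j$, with matrices of class $K_j$ and $Q_{r_j}\ge jC_j$.

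Let $\mathsf M_\mu=\mathsf M_\mu^j$ on $O_j$ for all $j$, and $\mathsf M_\mu=I$ elsewhere. Since $\int_{O_j}\tr\mathsf M^j_\mu\,dx=d|O_j|$, this field is admissible. The matrix $A_\mu$ is uniformly continuous because $K_j\to1$. If $\mathsf M_\sigma$ is obtained from $\mathsf M_\mu$ by putting $\mathsf M^j_\sigma$ on a single ball $O_j$, then $Q_\Phi\ge j$.

(d) We write three coordinates; if $d>3$, the others repeat the third one. Let $[m;y]$ denote the pair $(m,w)$ with $w_i=m_iy_i$. Direct substitution verifies the $2$-splitting
$$
[\one;(1,0,-1)]=\tfrac57\bigl[(\tfrac15,1,\tfrac15);0\bigr]+\tfrac17\bigl[(5,1,1);\tfrac79(2,0,1)\bigr]+\tfrac17\bigl[(1,1,5);-\tfrac79(1,0,2)\bigr]
$$
and the $1$-splitting
$$
\bigl[(5,1,1);\tfrac79(2,0,1)\bigr]=\tfrac56\bigl[(5,\tfrac15,\tfrac15);\tfrac{14}9\one\bigr]+\tfrac16\bigl[5\cdot\one;\tfrac{28}{45}\one+\tfrac{14}{15}(1,-1,0)\bigr].
$$
Splittings are preserved when we scale $m$, permute the three coordinates, or replace $y$ by $\alpha\one+\theta y$. In particular, the last pair in the first formula splits in the same way as the middle one.

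Call $[t\one;\alpha\one+\theta y]$, where $t>0$ and $y$ is a permutation of $(1,0,-1)$, a state of amplitude $|\theta|$. By the formulas above, such a state splits into atoms of two kinds. At atoms of the first kind $w\in\R m$, and the ratio of the extreme coordinates of $m$ is at most $25$. Atoms of the second kind are states of amplitude $\frac{14}{15}|\theta|$. In the process the ratios $w_i/m_i$ change by at most $C|\theta|$.

Start from $[\one;(2,1,0)]$ and repeat this procedure $J$ times on the atoms of the second kind. The ratios $w_i/m_i$ stay bounded uniformly in $J$. So Lemma \ref{lam} applies with $K=26$ and with $s$ independent of $J$. Since $\int\bar m\,d\nu_0=1$, we have $I_1\le C(14/15)^J$. Thus $\|\mu-\sigma\|_0\ge c$ while $\|A_\mu-A_\sigma\|_{L^1(\sigma)}\to0$. The matrices are uniformly bounded, so the same convergence holds in $L^r(\sigma)$ for all finite $r$.
\end{proof}

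\section{An application to nonlinear equations}

The contraction argument of \cite[Section 4]{BS} now applies to discontinuous diffusion matrices. Let $\mathcal P_k$ be the set of probability measures with finite moment of order $k>0$. It is complete in the metric $\|\cdot\|_k$.

\begin{theorem}
Suppose that the pairs $(A(\cdot,\nu),b(\cdot,\nu))$, $\nu\in\mathcal P_k$, satisfy {\rm(E)} with the same constants. If $d\ne2$, suppose also that the mean oscillations of $A(\cdot,\nu)$ have a common majorant tending to zero at the origin. For every $n\ge0$ there is $\varepsilon>0$, depending only on these data, $k$, and $n$, such that if
$$
|A(x,\nu_1)-A(x,\nu_2)|+|b(x,\nu_1)-b(x,\nu_2)|\le\varepsilon\jb{x}^n\|\nu_1-\nu_2\|_k
$$
for all $x,\nu_1,\nu_2$, then the equation $L^*_{A(\cdot,\nu),b(\cdot,\nu)}\nu=0$ has exactly one solution in $\mathcal P_k$.
\end{theorem}

\begin{proof}
Let $\mathcal T\nu$ be the probability solution of the linear equation with the coefficients frozen at $\nu$. By \eqref{mom}, each moment of $\mathcal T\nu$ is bounded uniformly in $\nu$. Apply Corollary \ref{cor}, in case (iii) with $K>\lambda^{-2}$ if $d=2$ and in case (i) otherwise. It gives $\|\mathcal T\nu_1-\mathcal T\nu_2\|_k\le C\varepsilon\|\nu_1-\nu_2\|_k$. So $\mathcal T$ is a contraction when $C\varepsilon<1$, and its fixed points are exactly the solutions.
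\end{proof}

For example, in the plane the theorem covers, for small $t$, the coefficients
$$
A(x,\nu)=A_0(x)+t\int A_1(x,y)\,\nu(dy),\qquad b(x,\nu)=b_0(x)+t\int b_1(x,y)\,\nu(dy),
$$
where $(A_0,b_0)$ satisfies (E), and the symmetric matrix $A_1$ and the vector $b_1$ are only bounded and Borel.

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi, N. Fusco, An approximation lemma for $W^{1,p}$ functions, in: Material Instabilities in Continuum Mechanics, Oxford Univ. Press, 1988, 1--5.

\bibitem{AFS} K. Astala, D. Faraco, L. Sz\'ekelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations, Ann. Sc. Norm. Super. Pisa (5) 7 (2008), 1--50.

\bibitem{AIM06} K. Astala, T. Iwaniec, G. Martin, Pucci's conjecture and the Alexandrov inequality for elliptic PDEs in the plane, J. Reine Angew. Math. 591 (2006), 49--74.

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane, Princeton Univ. Press, 2009.

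\bibitem{AIS} K. Astala, T. Iwaniec, E. Saksman, Beltrami operators in the plane, Duke Math. J. 107 (2001), 27--56.

\bibitem{BKS14} V.I. Bogachev, A.I. Kirillov, S.V. Shaposhnikov, The Kantorovich and variation distances between invariant measures of diffusions and nonlinear stationary Fokker--Planck--Kolmogorov equations, Math. Notes 96 (2014), 855--863.

\bibitem{BKRS} V.I. Bogachev, N.V. Krylov, M. R\"ockner, S.V. Shaposhnikov, Fokker--Planck--Kolmogorov Equations, Amer. Math. Soc., 2015.

\bibitem{BRS18} V.I. Bogachev, M. R\"ockner, S.V. Shaposhnikov, The Poisson equation and estimates for distances between stationary distributions of diffusions, J. Math. Sci. 232 (2018), 254--282.

\bibitem{BS} V.I. Bogachev, S.V. Shaposhnikov, Estimates for the distances between solutions to Kolmogorov equations with diffusion matrices of low regularity, arXiv preprint, December 2025.

\bibitem{CC} L.A. Caffarelli, X. Cabr\'e, Fully Nonlinear Elliptic Equations, Amer. Math. Soc., 1995.

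\bibitem{CZ} A.P. Calder\'on, A. Zygmund, Local properties of solutions of elliptic partial differential equations, Studia Math. 20 (1961), 171--225.

\bibitem{CTW} S. Chen, N.S. Trudinger, X.-J. Wang, Sharp maximum estimates for linear uniformly elliptic equations with measurable coefficients, arXiv:2610.23596.

\bibitem{CFL} F. Chiarenza, M. Frasca, P. Longo, Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients, Ricerche Mat. 40 (1991), 149--168.

\bibitem{DR} G. De Philippis, F. Rindler, On the structure of $\mathcal A$-free measures and applications, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{DEK} H. Dong, L. Escauriaza, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: Part II, Math. Ann. 370 (2018), 447--489.

\bibitem{DK} H. Dong, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, Comm. Partial Differential Equations 42 (2017), 417--435.

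\bibitem{FM} M. Fathi, D. Mikulincer, Stability estimates for invariant measures of diffusion processes, with applications to stability of moment measures and Stein kernels, arXiv:2010.14178.

\bibitem{FT} B. Firester, R. Tsiamis, The anisotropic Michael--Simon inequality, arXiv:2608.31164.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.

\bibitem{Kr} N.V. Krylov, Parabolic and elliptic equations with VMO coefficients, Comm. Partial Differential Equations 32 (2007), 453--475.

\bibitem{LST} N.Q. Le, Q. Sun, H.V. Tran, Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three, arXiv:2608.13380.

\bibitem{N} N. Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators, Ann. Scuola Norm. Sup. Pisa (4) 24 (1997), 537--550.

\bibitem{RdF} J.L. Rubio de Francia, Factorization theory and $A_p$ weights, Amer. J. Math. 106 (1984), 533--547.

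\bibitem{Saf} M.V. Safonov, Nonuniqueness for second-order elliptic equations with measurable coefficients, SIAM J. Math. Anal. 30 (1999), 879--895.

\bibitem{St} E.M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
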